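\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Curved shears and renormalized iterations of\\ maps close to identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Turaev proved that a generic orientation-preserving $C^r$-diffeomorphism of the ball $B^n$ into $\R^n$, $n\geq2$, is a renormalized iteration of a map arbitrarily $C^r$-close to identity. Berger, Gourmelon and Helfter showed that genericity is not needed. We give a short elementary proof of the theorem in this stronger form. The diffeomorphism is written as a product of shears, taken in curvilinear coordinates, and one small correction. These factors are inserted into a periodic motion of a solid torus, and one explicit conjugacy brings the resulting map close to identity.
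\end{abstract}

\section{The Ruelle--Takens problem and renormalized iterations}

How complicated can the iterations of a small perturbation of the identity be? The question goes back to the work of Ruelle and Takens on turbulence \cite{RT}. Their method is to cut a given diffeomorphism into many factors close to identity, and to apply one factor at each step while a small ball travels along a closed path. More factors require smaller balls, so the higher derivatives grow, and the perturbation is small only in a $C^r$-norm with $r$ limited by the dimension. In \cite{NRT} every $r$ was reached at the cost of one extra dimension. For every $r$ and with no extra dimension, the question was answered by Turaev \cite{T}.

Let $B^n$ be the closed unit ball in $\R^n$, and let $g$ be a $C^r$-diffeomorphism of a ball $D$. Following \cite{T3,T}, we call
$$\psi^{-1}\circ g^m\circ\psi|_{B^n}$$
a {\em renormalized iteration} of $g$ whenever $m>0$ is an integer and $\psi$ is a $C^r$-diffeomorphism of $\R^n$ with $\psi(B^n)\subseteq D$.

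\begin{theorem}\label{main}
Let $n\geq2$, $1\leq r<\infty$, and let $F$ be any orientation-preserving $C^r$-diffeomorphism of $B^n$ into $\R^n$. Given $\delta>0$ and an $n$-dimensional ball $D$, one can find a $C^r$-diffeomorphism $g$ of $\R^n$, supported in $D$, which satisfies $\|g-\id\|_{C^r}<\delta$ and has $F$ as a renormalized iteration. The map $\psi$ can be taken affine. If $F\in C^\infty$, then $g$ can be taken in $C^\infty$.
\end{theorem}

The main theorem of \cite{T} (Theorem 1 there) asserts the existence of $g$ for all $F$ in a residual set ${\cal S}_r$. Thus it holds with ${\cal S}_r$ equal to the whole space. The last sentence of Theorem \ref{main} covers $r=\infty$ too, since a $C^\infty$-neighborhood of the identity restricts only finitely many derivatives.

The statement is known, and the contribution of this paper is the proof. In \cite{T}, the map $F$ is split into two special maps and two volume-preserving ones. The former are realized by passages near saddle-nodes. The latter are approximated, with the help of \cite{T3}, by products of H\'enon-like maps, which are then realized by unfolding degenerate homoclinic tangencies.

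The work closest to ours is that of Berger, Gourmelon and Helfter \cite{BGH}, who first realized every diffeomorphism exactly, with an affine $\psi$. They introduce a class of ``pluggable'' diffeomorphisms of $\R/\Z\times M$ and prove that it is a closed group containing the twists and the compactly supported isotopies of $M$. They then show that its Lie algebra contains every compactly supported vector field. This uses solutions of $[X,Y]=Y$, a decomposition of vector fields into brackets with such $Y$, and Fourier series. Finite smoothness is deduced afterwards. Their method also gives total renormalizations, where the orbit of the domain fills the manifold; we do not recover that result.

Our proof works with one kind of map. Write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$. A shear displaces $y$ by an amount $f(x)$. A {\em curved shear} is the same map in other coordinates, where the change of coordinates commutes with the translations in $x$. The argument has two steps.

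First (Section \ref{fact}), {\em $F$ is a product of curved shears and of one map arbitrarily close to identity.} The generators of curved shears span a dense space of vector fields, by one differentiation and the Weierstrass theorem. Euler's method then gives the product.

Second (Section \ref{proof}), {\em a shear inserted into a slow translation is conjugate to a map close to identity.} A shear squeezed into a layer of width $\eps$ has $C^r$-size $O(\eps^{-r})$, so contracting $y$ by the factor $\eps^{r+1}$ makes it small. This contraction can be accumulated, and then undone, over a number of steps of order $1/\eps$, at a cost $O(\eps|\ln\eps|)$ per step. A curved shear is treated by the same computation in its own coordinates.

The saving comes from the fact that these coordinate changes never have to be realized by the dynamics. We therefore need no bifurcation analysis and no group or Lie algebra of realizable maps. Up to a cut-off, $g$ is given by the single formula (\ref{G}), and its return map can be read off directly. Only standard facts of calculus and of ordinary differential equations are used.

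Several ingredients are borrowed. Making a shear small by an exponential contraction is the mechanism behind the equation $[X,Y]=Y$ in \cite{BGH}. We also take from \cite{BGH} the idea of correcting the approximation error at a place where the travelling domain is enlarged, and the derivative in our Lemma \ref{span} is a Lie bracket of the kind used there. Splitting an isotopy into flows of simple vector fields is a standard device, see \cite{AL,T,BT}. Conjugating a periodic motion comes from Anosov and Katok \cite{AK}. Fayad and Saprykina \cite{FS} applied it to the volume-preserving Ruelle--Takens problem, in smoothness slightly above $C^n$.

As in \cite{T}, Theorem \ref{main} yields {\em $C^r$-universal} maps, i.e.\ maps whose renormalized iterations are dense in the space of orientation-preserving $C^r$-diffeomorphisms of $B^n$ into $\R^n$.

\begin{theorem}\label{univ}
For $n\geq2$, every $C^\infty$-neighborhood of the identity map of $D$ contains a diffeomorphism which is $C^r$-universal for all $r$.
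\end{theorem}

{\em Proof}. Fix an integer $s\geq1$ and a small $\delta>0$. Choose disjoint closed balls $D_j\subset D$ and a $C^\infty$-dense sequence of orientation-preserving smooth embeddings $F_j:B^n\to\R^n$, $j\geq1$. Realize $F_j$ by a smooth map $g_j$ supported in $D_j$, with $\|g_j-\id\|_{C^{s+j}}<2^{-j}\delta$. Then $g=\id+\sum_j(g_j-\id)$ is smooth, is $\delta$-close to identity in $C^s$, and coincides with $g_j$ on the invariant ball $D_j$.~$\Box$

\section{A factorization theorem}\label{fact}

From now on $r$ is fixed, and ``smooth'' means $C^\infty$. Put
$$z=(x,y)\in\R\times\R^{n-1},\qquad U=\{|z|<1/4\},\qquad \Pi=\{|x|<1/2\}.$$
Let $e=(0,\dots,0,1)$. Since $n\geq2$, the $x$-component of $e$ is zero. Consider maps
\begin{equation}\label{SK}
S_f(z)=z+f(x)e,\qquad K(z)=z+Z(y)=(x+\tau(y),\,h(y)).
\end{equation}
Here $f:\R\to\R$ is smooth with support in $\{|x|<1/3\}$, while $Z:\R^{n-1}\to\R^n$ is smooth with support in $\{|y|<1\}$ and satisfies $|Z|\leq1/6$, $\|DZ\|\leq1/6$. Then $h$ and $K$ are diffeomorphisms, and $K$ preserves the cylinder $\{|y|\leq c\}$ for every $c\geq1$.

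A {\em curved shear} is a map of the form
$$E=K^{-1}\circ S_f\circ K.$$
Its support lies in $\Pi$, because $1/3+1/6=1/2$. The curved shears $K^{-1}\circ S_{tf}\circ K$, $t\in\R$, form the flow of the vector field
\begin{equation}\label{Y}
Y(z)=f(x+\tau(y))\,DK(z)^{-1}e.
\end{equation}
We call $Y$ a {\em shear field}. It is bounded along with each of its derivatives.

\begin{lemma}\label{span}
Every smooth vector field on $\overline U$ is a $C^r(\overline U)$-limit of finite sums of shear fields.
\end{lemma}

{\em Proof}. A multiple of a shear field is a shear field, so these limits form a closed linear space $\cal L$. Take a vector $u=(u_1,\dots,u_n)$ and a smooth function $b(y)$ supported in $\{|y|<1\}$. For small $s$, let $Y_s$ be the field (\ref{Y}) with $Z=s\,b(y)u$. Since $(Y_s-Y_0)/s\in\cal L$, we have
\begin{equation}\label{der}
\frac{\partial Y_s}{\partial s}\Big|_{s=0}
=u_1f'(x)\,b(y)\,e-f(x)\,\frac{\partial b}{\partial y_{n-1}}(y)\,u\;\in\;{\cal L}.
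\end{equation}
On $\overline U$ the functions $f$ and $b$ can be arbitrary polynomials, so $f\,\partial b/\partial y_{n-1}$ can be any monomial in $(x,y)$. Taking $u_1=0$, we find that $\cal L$ contains all polynomial fields with zero $x$-component. For arbitrary $u$, the first term in (\ref{der}) is such a field, so the second term belongs to $\cal L$ as well. Thus $\cal L$ contains all polynomial fields, and these are $C^r$-dense by the Weierstrass theorem.~$\Box$

\begin{lemma}\label{euler}
Let $B\subset U$ be a closed ball, and let $\Phi_t:B\to U$, $t\in[0,1]$, be a smooth family of embeddings with $\Phi_0=\id$. Then $\Phi_1$ is a $C^r(B)$-limit of products $E_k\circ\dots\circ E_1$ of curved shears such that $E_j\circ\dots\circ E_1(B)\subset U$ for all $j\leq k$.
\end{lemma}

{\em Proof}. Extend the velocity $\dot\Phi_t\circ\Phi_t^{-1}$ to a vector field $X_t$ on $\R^n$, smooth in $(t,z)$. Take a small $\eta>0$. By Lemma \ref{span} and the compactness of $[0,1]$, there is a finite list of sums of shear fields such that every $X_t$ is $\eta$-close in $C^r(\overline U)$ to a sum from the list.

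Let $N$ be a large integer and $\sigma=1/N$. For $0\leq i<N$, choose such a sum $Y_1+\dots+Y_p$ for $X_{i\sigma}$, and let $A_i$ be the composition of the time-$\sigma$ maps of $Y_1,\dots,Y_p$. It is a product of curved shears. By Taylor's formula in $\sigma$,
$$A_i=\id+\sigma(Y_1+\dots+Y_p)+O(\sigma^2),\qquad
\Phi_{(i+1)\sigma}=\Phi_{i\sigma}+\sigma X_{i\sigma}\circ\Phi_{i\sigma}+O(\sigma^2),$$
in $C^r(\overline U)$ and $C^r(B)$ respectively. Since the list is finite, for large $N$ both remainders are less than $\eta\sigma$ for all $i$.

Put $W_0=\id$, $W_{i+1}=A_i\circ W_i$ and $d_i=\|W_i-\Phi_{i\sigma}\|_{C^r(B)}$. Let $2\kappa$ be the distance from $\bigcup_t\Phi_t(B)$ to $\partial U$. As long as $d_i\leq\kappa$, the maps $W_i$ take $B$ into $U$ and are uniformly bounded in $C^r(B)$. The two expansions and the chain rule then give
$$d_{i+1}\leq d_i+\sigma\|X_{i\sigma}\circ W_i-X_{i\sigma}\circ\Phi_{i\sigma}\|_{C^r(B)}+C\eta\sigma
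\leq(1+C\sigma)d_i+C\eta\sigma.$$
The constant $C$ is determined by the $C^r$-norms of $\Phi_t$ and the $C^{r+1}(\overline U)$-norms of $X_t$, so it does not depend on $\eta$ or $N$. If $\eta\exp C<\kappa$, we obtain by induction
$$d_i\leq\eta\left((1+C\sigma)^i-1\right)\leq\eta\exp C\qquad(0\leq i\leq N).$$
Hence $W_N$ is as close to $\Phi_1$ as we wish. The partial products of the factors of $A_i$ move points by $O(\sigma)$, which is less than $\kappa$ for large $N$. So all the intermediate images of $B$ lie in $U$.~$\Box$

\begin{theorem}\label{dec}
Let $F$ be as in Theorem \ref{main}. There is $a\in(0,1/4)$ such that for every $\eta>0$ one can write
\begin{equation}\label{prod}
aF(z)=E_k\circ\dots\circ E_1\circ E_0(az)\qquad(z\in B^n),
\end{equation}
where $E_1,\dots,E_k$ $(k\geq1)$ are curved shears, $E_0$ is a $C^r$-diffeomorphism supported in $U$ with $\|E_0-\id\|_{C^r}<\eta$, and
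\begin{equation}\label{inU}
E_j\circ\dots\circ E_0(aB^n)\subset U\qquad(0\leq j\leq k).
\end{equation}
If $F$ is smooth, so is $E_0$.
\end{theorem}

{\em Proof}. Extend $F$, with the same smoothness, to an embedding of a slightly larger closed ball $B$ centered at $0$. It is a $C^r(B)$-limit of smooth orientation-preserving embeddings $\Phi$. Each $\Phi$ is joined to the linear map $D\Phi(0)$ by the embeddings
$$z\mapsto t\,\Phi(0)+\frac{\Phi(tz)-\Phi(0)}{t}=t\,\Phi(0)+\int_0^1D\Phi(stz)z\,ds,$$
which depend smoothly on $t\in[0,1]$. By the polar decomposition, $D\Phi(0)$ is joined to the identity through invertible matrices of norm at most $\max(1,\|D\Phi(0)\|)$. Together these give a smooth isotopy from $\id$ to $\Phi$. For all $\Phi$ close to $F$, the images of $B$ under these isotopies lie in one bounded set. Choose $a$ so that the homothety $z\mapsto az$ takes this set into $U$.

Let $F_a(z)=aF(z/a)$. Lemma \ref{euler}, applied to the rescaled isotopies, gives a sequence of products $W=E_k\circ\dots\circ E_1$ which converges to $F_a$ in $C^r(aB)$, and whose partial products take $aB$ into $U$. Inversion and composition of embeddings are continuous in the $C^r$-topology, so $W^{-1}\circ F_a\to\id$ in $C^r$ on compact subsets of the interior of $aB$. Fix a smooth function $\zeta$, supported in this interior and equal to $1$ on $aB^n$, and put
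$$E_0=\id+\zeta\cdot(W^{-1}\circ F_a-\id).$$
Far enough along the sequence, $E_0$ is a diffeomorphism with $\|E_0-\id\|_{C^r}<\eta$. On $aB^n$ we have $W\circ E_0=F_a$, which is (\ref{prod}). Since $E_0$ preserves $aB$, we also get (\ref{inU}).~$\Box$

\section{Proof of Theorem 1}\label{proof}

We will let a thin layer travel once around a solid torus, and apply the factors of (\ref{prod}) to it one after another. Where $E_0$ is applied, the layer has a small width $\mu$, fixed in advance. Where the curved shears are applied, it has a much smaller width $\eps$. The choices are made in this order: first $\mu$, then the factorization, and finally $\eps$.

\subsection{One curved shear}

Denote
$$T_c(x,y)=(x+c,y),\qquad L_\eps(x,y)=(\eps x,y),\qquad E^{[\eps]}=L_\eps\circ E\circ L_\eps^{-1}.$$

\begin{lemma}\label{squeeze}
Let $E$ be a curved shear and $w>0$. For all small $\eps>0$ there is a smooth diffeomorphism $H_\eps$ of $\R^n$, supported in $\{|x|<w\}$ and mapping $\{|y|\leq1\}$ into itself, such that
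$$\|H_\eps\circ T_\eps\circ E^{[\eps]}\circ H_\eps^{-1}-\id\|_{C^r(\{|y|\leq2\})}\to0
\quad\mbox{as }\;\eps\to0.$$
\end{lemma}

{\em Proof}. Let $E=K^{-1}\circ S_f\circ K$. Take a smooth function $\chi(x)\geq0$, supported in $\{|x|<w/2\}$ and equal to $r+1$ near $0$. Put
$$Q_\eps(x,y)=(x,\;\eps^{\chi(x)}y).$$
For small $\eps$ we have $\chi(x+\eps)=r+1$ wherever $f(x/\eps)\neq0$. Therefore
\begin{equation}\label{key}
Q_\eps\circ T_\eps\circ S_f^{[\eps]}\circ Q_\eps^{-1}(x,y)
=\left(x+\eps,\;\eps^{\chi(x+\eps)-\chi(x)}y\right)+\eps^{r+1}f(x/\eps)\,e.
\end{equation}
The last term is $O(\eps)$ in $C^r$. The function $(\chi(x+\eps)-\chi(x))\ln\eps$ is $O(\eps|\ln\eps|)$ in $C^r$, so its exponential tends to $1$ in $C^r$. Hence the map (\ref{key}) tends to identity in $C^r(\{|y|\leq2\})$.

The map $K^{[\eps]}(x,y)=(x+\eps\tau(y),h(y))$ commutes with $T_\eps$ and preserves $\{|y|\leq1\}$ and $\{|y|\leq2\}$. Its derivatives of orders $1,\dots,r+1$, and those of its inverse, are bounded uniformly in $\eps$. Put
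$$H_\eps=(K^{[\eps]})^{-1}\circ Q_\eps\circ K^{[\eps]}.$$
For small $\eps$ this map is supported in $\{|x|<w\}$. It takes $\{|y|\leq1\}$ into itself because $\eps^{\chi(x)}\leq1$. Finally, $H_\eps\circ T_\eps\circ E^{[\eps]}\circ H_\eps^{-1}$ is the map (\ref{key}) conjugated by $K^{[\eps]}$, so it tends to identity too.~$\Box$

\subsection{Construction of the map $g$}

Let $M=(\R/4\Z)\times\R^{n-1}$ and $M_c=\{(x,y)\in M:|y|\leq c\}$. Fix a smooth embedding $\iota$ of the solid torus $M_2$ into the interior of $D$ which is affine on the part $|x|\leq1$. For example, take a thin tube around a simple closed plane curve that contains a straight segment. Fix also a smooth function $\beta:\R/4\Z\to[0,1]$, equal to $1$ on $[-1/2,1/2]$ and to $0$ on $[1,3]$, and a smooth function $\xi:\R^{n-1}\to[0,1]$, equal to $1$ for $|y|\leq1$ and to $0$ for $|y|\geq3/2$. The constants in the estimates $O(\mu)$ below depend only on $n,r,\iota,\beta,\xi$.

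Take a small $\mu\in(0,1)$ and apply Theorem \ref{dec} with $\eta=\mu^{r+1}$. This fixes $k$ and $E_0,\dots,E_k$. Rescaling by $L_\mu$ multiplies derivatives of order at most $r$ by at most $\mu^{-r}$, so
\begin{equation}\label{E0}
\|E_0^{[\mu]}-\id\|_{C^r}=O(\mu).
\end{equation}

{\em The periodic motion.} For $0<\eps<\mu$, let $R:M\to M$ be the time-$1$ map of the flow
$$\dot x=v(x):=\eps+(\mu-\eps)\beta(x),\qquad\dot y=0.$$
Since $\|v\|_{C^r}=O(\mu)$, we have, uniformly in $\eps$,
\begin{equation}\label{R}
\|R-\id\|_{C^r}=O(\mu).
\end{equation}
The period $m=\int_0^4dx/v(x)$ of the flow depends continuously on $\eps$ and is at least $2/\eps$. So there are arbitrarily small $\eps$ for which $m$ is an integer, and we consider only these.

Let $\gamma(t)$ be the solution of $\dot x=v(x)$ with $\gamma(0)=0$. Define charts
$$\pi_i:\Pi\to M,\qquad\pi_i(x,y)=(\gamma(i+x),y).$$
The layers $\Pi_i=\pi_i(\Pi)$, $0\leq i<m$, are pairwise disjoint, and
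\begin{equation}\label{charts}
R\circ\pi_i=\pi_{i+1},\qquad\pi_m=\pi_0=L_\mu.
\end{equation}
Put $w=1/(4k)$ and assume $\eps<w$. The points $\gamma(i)$ run through $[1,3]$ with step $\eps$. Hence there are integers $0=i_0<i_1<\dots<i_k<m$ such that, for $j\geq1$, the point $c_j=\gamma(i_j)$ is within $\eps$ of $1+(2j-1)/k$. The intervals $|x-c_j|\leq3w$ are then disjoint and lie in $[1,3]$. In particular, $\pi_{i_j}=T_{c_j}\circ L_\eps$ for $j\geq1$.

\medskip
{\em The map.} Let $P:M\to M$ be equal to $\pi_{i_j}\circ E_j\circ\pi_{i_j}^{-1}$ on $\Pi_{i_j}$, $0\leq j\leq k$, and to identity elsewhere. Let $H_{j,\eps}$ be the map given by Lemma \ref{squeeze} for $E_j$ and $w$. Let $H:M\to M$ be equal to $T_{c_j}\circ H_{j,\eps}\circ T_{c_j}^{-1}$ on $\{|x-c_j|<w\}$, $1\leq j\leq k$, and to identity elsewhere. Both $P$ and $H$ are diffeomorphisms. Moreover, $H(M_1)\subseteq M_1$, and $H=\id$ on $\Pi_0$. Define
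\begin{equation}\label{G}
G=H\circ R\circ P\circ H^{-1}.
\end{equation}

{\em The iterations of $G$.} Every $E_j$ preserves $\Pi$. By (\ref{charts}) and the definition of $P$, for $1\leq i\leq m$ we have
$$G^i\circ\pi_0=H\circ(R\circ P)^i\circ\pi_0=H\circ\pi_i\circ E_j\circ\dots\circ E_0,$$
where $j$ is the largest index with $i_j<i$. In view of (\ref{inU}) and (\ref{prod}), this gives, for all $z\in B^n$,
\begin{equation}\label{ret}
G^i(L_\mu(az))\in M_1\quad(0\leq i\leq m),\qquad G^m(L_\mu(az))=L_\mu(aF(z)).
\end{equation}

{\em The distance from $G$ to identity.} Consider the regions $V_j=\{|x-c_j|<2w\}$, $1\leq j\leq k$. Each is preserved by $H$ and $P$. On $V_j$ the map $R$ equals $T_\eps$ and takes values in $\{|x-c_j|<3w\}$. Thus, after the origin of $x$ is moved to $c_j$,
$$G=H_{j,\eps}\circ T_\eps\circ E_j^{[\eps]}\circ H_{j,\eps}^{-1}\quad\mbox{on }V_j.$$
By Lemma \ref{squeeze}, we can fix $\eps$ so small that all these $k$ maps are $\mu$-close to identity in $C^r$ for $|y|\leq2$.

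A point outside $\bigcup_jV_j$ is fixed by $H^{-1}$, and $P$ keeps it outside $\bigcup_jV_j$. The map $R$ cannot then bring it into the support of $H$, because $R^{-1}\{|x-c_j|<w\}\subset V_j$. Hence $G=R\circ E_0^{[\mu]}$ on $\Pi_0$, and $G=R$ on the rest of $M\setminus\bigcup_jV_j$. By (\ref{E0}) and (\ref{R}), we conclude that
\begin{equation}\label{small}
\|G-\id\|_{C^r(M_2)}=O(\mu).
\end{equation}

{\em Passing to the ball $D$.} By (\ref{small}), we may regard $G-\id$ as a small $\R^n$-valued function on $M_2$. The map
$$\tilde G=\id+\xi(y)\,(G-\id)$$
takes $M_2$ into itself, coincides with $G$ on $M_1$, and is the identity near $\partial M_2$. Put $g=\iota\circ\tilde G\circ\iota^{-1}$ on $\iota(M_2)$ and $g=\id$ on the rest of $\R^n$. Then $g$ is supported in $D$ and $\|g-\id\|_{C^r}=O(\mu)$. If $\mu$ was chosen small enough, $g$ is a diffeomorphism and $\|g-\id\|_{C^r}<\delta$.

Let $\psi$ be the affine map of $\R^n$ given by $\psi(z)=\iota(L_\mu(az))$ for $az\in U$. Both $aB^n$ and $aF(B^n)$ lie in $U$; in particular, $\psi(B^n)\subset D$. By (\ref{ret}), the cut-off does not affect the first $m$ iterations of $L_\mu(aB^n)$, and
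$$\psi^{-1}\circ g^m\circ\psi|_{B^n}=F.$$
All the maps used to build $g$, except possibly $E_0$, are smooth. So $g$ is smooth when $F$ is. Theorem \ref{main} is proved.~$\Box$

\medskip
\noindent Remark. The proof also covers the version for families stated in \cite{T}. Let $F$ depend on a parameter $p$ in a closed ball centered at $0$, and be $C^r$ in $(z,p)$. Allow $f$ and $E_0$ to depend on $p$, keep $K$ independent of $p$, and take all norms in $(z,p)$. Then (\ref{der}) yields all monomials in $(x,y,p)$. In Theorem \ref{dec}, the matrices $D\Phi_p(0)$ are first joined to $D\Phi_0(0)$ by the path $D\Phi_{tp}(0)$. The rest is unchanged, and $m$ and $\psi$ do not depend on $p$.

\end{document}
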